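\documentclass{scrartcl}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{The Spinor Flow on Berger Spheres: Collapse and Stability by One Quadrature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short common proof of Wittmann's collapsing theorem and stability theorem for the spinor flow on 3-dimensional Berger spheres. In both theorems the ratio of the fiber scale to the base scale satisfies a scalar equation, which a first integral makes separable. As a by-product we obtain the radius of the limiting 2-sphere in closed form.
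\end{abstract}

\section{Introduction}
On a compact spin manifold $M$, consider pairs $(g,\varphi)$ of a Riemannian metric and a $g$-spinor with $|\varphi|\equiv1$. Ammann, Weiß, and Witt \cite{AWW} assigned to such a pair the \textit{spinorial energy}
\[\mathcal E(g,\varphi)=\frac12\int_M|\nabla\varphi|^2\,dv^g\]
and proved that its negative gradient flow, the \textit{spinor flow}, has a unique short time solution for every initial value. Restricting $\mathcal E$ to metrics of volume one gives the \textit{normalized spinor flow}.

The Berger metric $g^\varepsilon$ is the metric on $S^3$ in which the Hopf circles have $\varepsilon$ times their round length, while horizontal vectors keep their length. Wittmann \cite{W} proved two theorems about the flows starting at these metrics. Their full statements, with all cases, are Theorems \ref{thm collapse} and \ref{thm stability} below.

\begin{thma}[Collapse]
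Start the spinor flow at $g^\varepsilon$ and the lift of a unit Killing spinor on $S^2$. If $\varepsilon<\frac23$, the flow exists for all time and $S^3$ collapses to a round 2-sphere.
\end{thma}

\begin{thmb}[Stability]
Deform the round metric to the unit volume multiple of $g^\varepsilon$, and carry a unit Killing spinor along by parallel transport. If $\varepsilon>\frac23$, the normalized spinor flow starting at this pair exists for all time and converges to the round metric of volume one with a Killing spinor.
\end{thmb}

The proof in \cite{W} finds the covariant derivative of the evolving spinor by computing the curvature of a 4-dimensional cylinder and solving transport equations, separately for each theorem. Theorem A then requires four families of trapping regions, the Poincaré--Bendixson theorem, and a lift of the circle action to spin diffeomorphisms. The proof given here uses none of these. From the theory of the flow it takes only the formula for the gradient and the uniqueness theorem of \cite{AWW}.

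Freibert, Schiemanowski, and Weiß \cite{FSW} later studied the flow for invariant spinors on homogeneous spaces, including 3-dimensional unimodular Lie groups. One of the two cases of Theorem B (the case $a\mu=-1$ below) belongs to their setting. The spinors in the other case and in Theorem A are not left-invariant. Schiemanowski's stability theorem for the normalized flow \cite[Theorem 2]{S} assumes that there are no Killing vector fields, so it does not apply to the round sphere.

\subsection{Overview of the proof}
Let $\alpha$ and $\beta$ be the scales of fiber and base, and let $r=\alpha/\beta$. In a frame adapted to the Hopf fibration, changing $\alpha$ and $\beta$ does not change the components of a parallel transported spinor. All spinors in Theorems A and B therefore satisfy $\nabla_X\varphi=AX\cdot\varphi$ with an explicit diagonal $A$, and one computation of the gradient serves for all of them. It gives
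\[r'=\frac{F(r)}{8\beta^2}\]
for both flows, where $F$ comes out as a product of simple factors. Each flow has a first integral that expresses $\beta$ through $r$. The limits are then read off from the sign of $F$, and the existence time from the integral $\int8\beta^2\,dr/F$.

The ansatz is Wittmann's, and so is the reduction of the normalized flow to one variable. Trivializing spinors by horizontal frames goes back to \cite{BG} and is used for the spinor flow in \cite{FSW}. Lemma \ref{lem connection} is a special case of a computation of Ammann and Bär \cite{AB}, which we reprove. Equation \eqref{eq type} is a variant of the transversal Killing equation of Ginoux and Habib \cite{GH}. Passing to ratios of metric coefficients is familiar from the homogeneous Ricci flow, see e.g.\ \cite{IJ}. What we add is the common treatment of all cases in Lemma \ref{lem gradient} and the explicit integration of the unnormalized flow.

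\section{Preliminaries}
\subsection{Spin geometry}
Our conventions are those of \cite{W}. In dimension three, Clifford multiplication on $\mathbb C^2$ is given by skew-hermitian matrices $E_0,E_1,E_2$ with $E_i^2=E_0E_1E_2=-1$. They multiply like the quaternions $i,j,k$. In dimension two we use $E_1,E_2$ on the same space. Let $(.,.)$ be the real part of the hermitian product and $\times$ the cross product. For a unit spinor $\varphi$ on a 3-manifold,
\begin{equation}\label{eq clifford}
X\cdot Y\cdot\varphi+g(X,Y)\varphi=(X\times Y)\cdot\varphi,\qquad (X\cdot\varphi,Y\cdot\varphi)=g(X,Y).
\end{equation}
A local oriented orthonormal frame $(e_i)$, lifted to the spin structure, represents a spinor $\varphi$ by a $\mathbb C^2$-valued function $\tilde\varphi$, its \textit{components}. The components of $\nabla_X\varphi$ are
\begin{equation}\label{eq spin connection}
X(\tilde\varphi)+\frac12\sum_{i<j}g(\nabla_Xe_i,e_j)E_iE_j\tilde\varphi.
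\end{equation}
A \textit{$\lambda$-Killing spinor} is a solution of $\nabla_X\varphi=\lambda X\cdot\varphi$.

\subsection{Generalized cylinders}\label{sect cylinder}
Spinors for a path of metrics $g_t$ are compared by parallel transport along the $t$-lines of the cylinder $(I\times M,dt^2+g_t)$, and $\partial_t\varphi_t$ denotes the covariant derivative along these lines, see \cite{BGM} and \cite[Section 3.3]{AWW}. If $(e_i(t))$ is a $g_t$-orthonormal frame, the Koszul formula gives $\nabla_{\partial_t}\partial_t=0$ and
\[2g_t(\nabla_{\partial_t}e_i,e_j)=g_t(\dot e_i,e_j)-g_t(\dot e_j,e_i).\]
The right side vanishes if each $e_i(t)$ changes only by scaling. In such a frame, \textit{parallel transport keeps the components of a spinor fixed}. In particular this describes the usual identification of the spinors of $g$ and of a constant multiple of $g$.

\subsection{The spinorial energy functional and its gradient flow}\label{sect flow}
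By \cite{AWW}, the spinor flow is the system $\partial_tg=Q_1$, $\partial_t\varphi=Q_2$, where
\begin{equation}\label{eq Q}
Q_1=-\tfrac14|\nabla\varphi|^2g-\tfrac14\dv T+\tfrac12(\nabla_{\bullet}\varphi,\nabla_{\bullet}\varphi),\qquad
Q_2=-\nabla^*\nabla\varphi+|\nabla\varphi|^2\varphi.
\end{equation}
Here $T(X,Y,Z)$ is the part of $(X\cdot Y\cdot\varphi+g(X,Y)\varphi,\nabla_Z\varphi)$ that is symmetric in $Y,Z$, and $\dv T=-\sum_i(\nabla_{e_i}T)(e_i,.,.)$. For the normalized flow in dimension three, $Q_1$ is replaced by
\[\tilde Q_1=Q_1+\frac{\mathcal E}{6\vol(M,g)}\,g.\]

Two solutions of the spinor flow with the same initial value agree as long as both exist \cite[Theorem B]{AWW}. The normalized flow inherits this property by the usual rescaling. Indeed, replacing $g$ by a constant multiple $\kappa g$ fixes $Q_1$ and divides $Q_2$ by $\kappa$. Given a normalized solution, put $\kappa(t)=\exp(-\frac16\int_0^t\mathcal E)$. Then $(\kappa g,\varphi)$ solves the spinor flow in the time $s=\int_0^t\kappa$, and it determines $\kappa=\vol(M,\kappa g)^{2/3}$ and $t=\int ds/\kappa$. For either flow it therefore suffices to exhibit a solution that cannot be extended.

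\section{Solutions of the spinor flow on Berger spheres}
Let $\pi\colon(S^3,g_{S^3})\to(S^2,g_{FS}=\frac14g_{S^2})$ be the Hopf fibration, $K$ the unit vector field generating the circle action, and $X^*$ the horizontal lift of $X$. Fix an orientation of $S^2$, let $(f_1,f_2)$ be a local oriented orthonormal frame, and let $\gamma=g_{FS}(\nabla f_1,f_2)$ be its connection form. Then
\begin{equation}\label{eq brackets}
[K,f_j^*]=0,\qquad[f_1^*,f_2^*]=[f_1,f_2]^*-aK,
\end{equation}
where the constant $a=\pm2$ is the curvature of the Hopf bundle. We orient $S^3$ by $(K,f_1^*,f_2^*)$. (For the opposite orientation, replace $K$ by $-K$ and $a$ by $-a$ throughout.)

For $\alpha,\beta>0$ let $g_{\alpha,\beta}$ be the metric with orthonormal frame
\[(e_0,e_1,e_2)=(K/\alpha,\ f_1^*/\beta,\ f_2^*/\beta).\]
Thus $g^\varepsilon=g_{\varepsilon,1}$ and $\vol(S^3,g_{\alpha,\beta})=2\pi^2\alpha\beta^2$. The unique spin structure of $S^3$ is the pullback of that of $S^2$, with enlarged structure group. So a spin lift of $(f_1,f_2)$ gives a lift of $(e_0,e_1,e_2)$ that is continuous in $(\alpha,\beta)$. Components and matrices always refer to this frame. We write
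\[r=\frac\alpha\beta,\qquad h=\frac{a\alpha}{2\beta^2},\qquad JX=e_0\times X,\qquad D_X=X+\tfrac12\gamma(d\pi X)E_1E_2.\]
The operator $D_X$ acts on components and does not depend on $\alpha,\beta$.

\begin{lemma}\label{lem connection}
For the metric $g=g_{\alpha,\beta}$ and $X=\sum x_ie_i$ we have $\nabla_Xe_0=hJX$, and $\nabla_X\varphi$ has the components
\[D_X\tilde\varphi+\tfrac h2(x_0E_0-x_1E_1-x_2E_2)\tilde\varphi.\]
\end{lemma}
\begin{proof}
Put $c_{ijk}=g([e_i,e_j],e_k)$. By \eqref{eq brackets}, the only nonzero $c_{ijk}$ with an index $0$ are $c_{210}=-c_{120}=2h$, and those without an index $0$ come from $(S^2,\beta^2g_{FS})$. The Koszul formula $2g(\nabla_{e_i}e_j,e_k)=c_{ijk}-c_{jki}+c_{kij}$ gives
\[\nabla_Xe_0=h(x_1e_2-x_2e_1),\qquad g(\nabla_Xe_1,e_2)=hx_0+\gamma(d\pi X).\]
Insert this into \eqref{eq spin connection} and use $E_0E_1=E_2$, $E_0E_2=-E_1$, $E_1E_2=E_0$.
\end{proof}

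\subsection{$S^1$-invariant spinors and Killing spinors}\label{sect spinors}
Given a unit spinor $\varphi$ for one of the metrics $g_{\alpha,\beta}$, we obtain a unit spinor $\varphi_{\alpha,\beta}$ for each of them by keeping the components fixed. By Section \ref{sect cylinder}, this is parallel transport along any path in the $(\alpha,\beta)$-quadrant. Say that $\varphi$ has \textit{type} $(m,l)\in\mathbb R^2$ if
\begin{equation}\label{eq type}
D_K\tilde\varphi=\tfrac a2\,mE_0\tilde\varphi,\qquad D_{f_j^*}\tilde\varphi=\tfrac a2\,lE_j\tilde\varphi\quad(j=1,2).
\end{equation}
This condition does not involve $\alpha,\beta$. By Lemma \ref{lem connection}, for any one pair $(\alpha,\beta)$ it is equivalent to
\begin{equation}\label{eq A}
\nabla_X\varphi_{\alpha,\beta}=AX\cdot\varphi_{\alpha,\beta},\quad A=\diag(p,q,q),\quad
p=\frac a{2\beta}\Big(\frac mr+\frac r2\Big),\quad q=\frac a{2\beta}\Big(l-\frac r2\Big).
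\end{equation}
Both kinds of initial value have a type.
\begin{itemize}
\item A spinor $\sigma$ on $(S^2,\beta^2g_{FS})$, with components $\tilde\sigma$ in the frame $(f_1/\beta,f_2/\beta)$, has a \textit{lift} $\pi^*\sigma$ with components $\tilde\sigma\circ\pi$. The lifts are the $S^1$-invariant spinors, and $\pi^*$ is the map called $Q$ in \cite{AB,W}. If $\sigma$ is a $\lambda$-Killing spinor for $g_{FS}$, then \eqref{eq spin connection} on $S^2$ shows that $\pi^*\sigma$ has type $(0,\frac{a\lambda}2)$.
\item A $\mu$-Killing spinor on the round $S^3$ satisfies \eqref{eq A} with $\alpha=\beta=1$ and $p=q=\mu$. So it has type $(\frac{a\mu-1}2,\frac{a\mu+1}2)$.
\end{itemize}

The next lemma contains the only computation of the gradient that we need.

\begin{lemma}\label{lem gradient}
Let $\varphi$ be a unit spinor of type $(m,l)$, and put
\[F(r)=r\Big(r-l+\frac mr\Big)\Big(2l-3r+\frac{2m}r\Big).\]
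For positive functions $\alpha(t),\beta(t)$, the path $(g_{\alpha,\beta},\varphi_{\alpha,\beta})$ solves the spinor flow if
\begin{equation}\label{eq r}
r'=\frac{F(r)}{8\beta^2}
\end{equation}
and
\begin{equation}\label{eq beta}
(\beta^2)'=\tfrac14\beta^2\big(h(p-q)-p^2\big).
\end{equation}
It solves the normalized spinor flow if \eqref{eq r} holds and $2\pi^2\alpha\beta^2\equiv1$.
\end{lemma}
\begin{proof}
Write $\varphi=\varphi_{\alpha,\beta}$ and $AX=qX+(p-q)g(X,e_0)e_0$. By \eqref{eq clifford} and \eqref{eq A},
\[(\nabla_\bullet\varphi,\nabla_\bullet\varphi)=\diag(p^2,q^2,q^2),\qquad|\nabla\varphi|^2=p^2+2q^2.\]
From $\nabla e_0=hJ$ we get $(\nabla_{e_i}A)e_i=(p-q)h\big(g(Je_i,e_i)e_0+g(e_i,e_0)Je_i\big)=0$. Hence $\nabla^*\nabla\varphi=-\sum_iAe_i\cdot Ae_i\cdot\varphi=|\nabla\varphi|^2\varphi$, that is, $Q_2=0$. Since also $\partial_t\varphi=0$, the spinor equation always holds.

By \eqref{eq clifford}, $T(X,Y,Z)$ is the symmetric part in $Y,Z$ of $g(X\times Y,AZ)$. The term $q\,g(X\times Y,Z)$ is skew and drops out, which leaves
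\[T(X,.,.)=(p-q)\,(e_0\times X)\odot e_0,\qquad\text{where } X\odot Y=\tfrac12(X\otimes Y+Y\otimes X).\]
The cross product is parallel, so
\[-\dv T=(p-q)h\sum_i\big((Je_i\times e_i)\odot e_0+Je_i\odot Je_i\big)=(p-q)h\diag(-2,1,1).\]
Now \eqref{eq Q} gives $Q_1=\diag(u,v,v)$ with
\[4v=h(p-q)-p^2,\qquad4(u-v)=(p-q)(2p+2q-3h)=\frac{F(r)}{r\beta^2},\]
where the last step uses \eqref{eq A}, $h=\frac a{2\beta}r$, and $a^2=4$. On the other hand,
\[\partial_tg_{\alpha,\beta}=2\diag(\alpha'/\alpha,\ \beta'/\beta,\ \beta'/\beta).\]
Thus \eqref{eq r}, which reads $2r'/r=u-v$, says that $\partial_tg$ and $Q_1$ have the same trace-free part. Equation \eqref{eq beta} says that their horizontal entries agree. This proves the first claim. Finally, $\operatorname{tr}Q_1=-\frac14|\nabla\varphi|^2$ and $\mathcal E/\vol=\frac12|\nabla\varphi|^2$, so $\tilde Q_1$ is the trace-free part of $Q_1$. As $\partial_tg$ is trace-free when $\alpha\beta^2$ is constant, the second claim follows.
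\end{proof}

For $\lambda=\pm1$ and $\mu=\pm\frac12$ only three types occur. Given $\varepsilon>0$ with $F(\varepsilon)\neq0$, move from $\varepsilon$ in the direction given by the sign of $F(\varepsilon)$, and let $r_\infty\ge0$ be the first zero of $F$ that is reached.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
(m,l)&\text{occurs for}&F(r)&r_\infty\\\hline
(0,-1)&a\lambda=-2&-r(r+1)(3r+2)&0\\
(0,1)&a\lambda=2\text{ or }a\mu=1&-r(r-1)(3r-2)&0\text{ if }\varepsilon<\frac23,\quad1\text{ if }\varepsilon>\frac23\\
(-1,0)&a\mu=-1&-(r^2-1)(3r^2+2)/r&1
\end{array}
\]
Let $B$ be any smooth positive function on the interval from $\varepsilon$ (included) to $r_\infty$ (excluded). Separating variables, we see that \eqref{eq r} with $\beta=B(r)$ and $r(0)=\varepsilon$ has a monotone solution on $[0,t_*)$, where
\begin{equation}\label{eq quadrature}
t_*=\int_\varepsilon^{r_\infty}\frac{8B(r)^2}{F(r)}\,dr\in(0,\infty],\qquad\lim_{t\to t_*}r(t)=r_\infty.
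\end{equation}
The two theorems correspond to two choices of $B$.

\subsection{A collapsing theorem}
The following is \cite[Theorem 3.5]{W}, supplemented by the value of $\beta_\infty$ and the finiteness of $t_{max}$ in (ii).

\begin{theorem}[Collapse]\label{thm collapse}
Let $\varepsilon>0$, let $\sigma$ be a unit $\lambda$-Killing spinor on $(S^2,g_{FS})$ with $\lambda=\pm1$, and put $\varphi=\pi^*\sigma$ and $l=\frac{a\lambda}2$. The maximal solution of the spinor flow starting at $(g^\varepsilon,\varphi)$ has the form $(g_{\alpha(t),\beta(t)},\varphi_{\alpha(t),\beta(t)})$, $0\le t<t_{max}$. At each time its spinor is the lift of a $\frac\lambda{\beta(t)}$-Killing spinor on $(S^2,\beta(t)^2g_{FS})$. Moreover:
\begin{itemize}
\item[(i)] If $a\lambda=-2$, or if $a\lambda=2$ and $\varepsilon<\frac23$, then $t_{max}=\infty$, $\alpha\to0$, and
\[\beta\to\beta_\infty=\left(\frac{(2-3l\varepsilon)^2}{4(1-l\varepsilon)}\right)^{1/4}>0.\]
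\item[(ii)] If $a\lambda=2$ and $\varepsilon\ge\frac23$, then $t_{max}<\infty$ and $\alpha,\beta\to0$ as $t\to t_{max}$. For $\varepsilon=\frac23$ we have $t_{max}=12$, $\beta=\sqrt{1-t/12}$, and $\alpha=\frac23\beta$. For $\varepsilon=1$ we have $t_{max}=16$ and $\alpha=\beta=\sqrt{1-t/16}$.
\end{itemize}
\end{theorem}

\begin{remark}
The map $\pi\colon(S^3,g_{\alpha,\beta})\to(S^2,\beta^2g_{FS})$ is a Riemannian submersion with fibers of length $2\pi\alpha$. In case (i) the flow therefore converges, in the Gromov--Hausdorff sense, to the round 2-sphere of radius $\beta_\infty/2$. This gives Theorem A.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm collapse}]
The spinor has type $(0,l)$, so the equations of Lemma \ref{lem gradient} are
\[r'=\frac{r(r-l)(2l-3r)}{8\beta^2},\qquad(\beta^2)'=\frac{r(3r-4l)}{16},\qquad r(0)=\varepsilon,\quad\beta(0)=1.\]
If $F(\varepsilon)=0$, then $l=1$ and $\varepsilon\in\{\frac23,1\}$. In this case $r\equiv\varepsilon$ and $\beta^2=1+\varepsilon(3\varepsilon-4)t/16$ give the two explicit solutions in (ii).

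If $F(\varepsilon)\ne0$, solve \eqref{eq r} with $\beta=B(r)$, where
\[B(r)^4=\frac{r-l}{\varepsilon-l}\left(\frac{3\varepsilon-2l}{3r-2l}\right)^2.\]
Then $\beta(0)=1$, and the second equation holds as well:
\[(\beta^2)'=\frac{B'}{B}\cdot\frac{F}{4}=\frac1{16}\Big(\frac1{r-l}-\frac6{3r-2l}\Big)r(r-l)(2l-3r)=\frac{r(3r-4l)}{16}.\]
In case (i) we have $r_\infty=0$ and $B(0)=\beta_\infty>0$. The integrand in \eqref{eq quadrature} has a simple pole at $0$, so $t_*=\infty$, and $\beta\to\beta_\infty$, $\alpha=r\beta\to0$. In case (ii) we have $r_\infty=1$ and $B(1)=0$. The integrand is $O(|r-1|^{-1/2})$, so $t_*<\infty$, and $\alpha,\beta\to0$.

Each of these solutions either exists for all time or has volume tending to zero. It cannot be extended, so it is the maximal solution. Its spinor has components $\tilde\sigma\circ\pi$ at all times. It is thus the lift of the spinor with components $\tilde\sigma$ on $(S^2,\beta^2g_{FS})$, which is $\frac\lambda\beta$-Killing by \eqref{eq spin connection} because rescaling does not change $\gamma$.
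\end{proof}

\subsection{A stability theorem}
Put $c(\varepsilon)=(2\pi^2\varepsilon)^{-2/3}$. The metric $g_{\alpha,\beta}$ has volume one exactly when $\beta^2=c(r)$. The following is \cite[Theorem 3.10]{W}, supplemented by $t_{max}=\infty$ in (iii). It contains Theorem B.

\begin{theorem}[Stability]\label{thm stability}
Let $\varepsilon>0$, let $\varphi$ be a unit $\mu$-Killing spinor on $(S^3,g_{S^3})$ with $\mu=\pm\frac12$, and let $\varphi_0$ be its parallel transport through the Berger metrics to $g^\varepsilon$, regarded as a spinor for $c(\varepsilon)g^\varepsilon$. The maximal solution of the normalized spinor flow starting at $(c(\varepsilon)g^\varepsilon,\varphi_0)$ has $t_{max}=\infty$ and is of the form $(g_t,\varphi_t)=(g_{\alpha(t),\beta(t)},\varphi_{\alpha(t),\beta(t)})$. There are smooth real functions $p,q$ with
\[\nabla_K\varphi_t=p(t)K\cdot\varphi_t,\qquad\nabla_Y\varphi_t=q(t)Y\cdot\varphi_t\quad\text{for all horizontal }Y.\]
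Moreover:
\begin{itemize}
\item[(i)] If $a\mu=-1$, or if $a\mu=1$ and $\varepsilon>\frac23$, then $\alpha,\beta\to\sqrt{c(1)}$ and $p,q\to\mu/\sqrt{c(1)}$. The solution converges smoothly to $c(1)g_{S^3}$ with the Killing spinor $\varphi$. For $\varepsilon=1$ it is constant, so this pair is a critical point.
\item[(ii)] If $a\mu=1$ and $\varepsilon=\frac23$, then $\beta\equiv\sqrt{c(2/3)}$ and $\alpha\equiv\frac23\beta$. The initial value is a critical point, and $\varphi_0$ is not a Killing spinor.
\item[(iii)] If $a\mu=1$ and $\varepsilon<\frac23$, then $\alpha\to0$ and $\beta\to\infty$.
\end{itemize}
\end{theorem}

\begin{remark}
In \cite{W} the functions $p,q$ are called $f,g$, and their range is printed as $(0,\infty)$. This should read $\mathbb R$, since their limit is negative for $\mu=-\frac12$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm stability}]
By Section \ref{sect spinors}, $\varphi$ has type $(0,1)$ or $(-1,0)$, and the initial value is $(g_{\alpha,\beta},\varphi_{\alpha,\beta})$ with $r=\varepsilon$ and $\beta^2=c(\varepsilon)$. By Lemma \ref{lem gradient} we only have to solve \eqref{eq r} with $\beta=B(r)=\sqrt{c(r)}$. The functions $p,q$ are those of \eqref{eq A}.

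If $F(\varepsilon)=0$, then $r\equiv\varepsilon$ is a solution. This gives the case $\varepsilon=1$ and case (ii), where $q=2p\ne0$ shows that the spinor is not Killing.

If $F(\varepsilon)\neq0$, then between $\varepsilon$ and $r_\infty$ the function $B$ has a positive lower bound, while $F(r)=O(|r-r_\infty|)$. So \eqref{eq quadrature} gives $t_*=\infty$. Now
\[\alpha=(2\pi^2)^{-1/3}r^{2/3},\qquad\beta=(2\pi^2)^{-1/3}r^{-1/3}.\]
In case (iii) we have $r\to0$, hence $\alpha\to0$ and $\beta\to\infty$. In case (i) we have $r\to1$, hence $\alpha,\beta\to\sqrt{c(1)}$, and \eqref{eq A} gives $p,q\to\mu/\sqrt{c(1)}$. The convergence is smooth because $(g_{\alpha,\beta},\varphi_{\alpha,\beta})$ depends smoothly on $(\alpha,\beta)$.
\end{proof}

\end{document}
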